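\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf Exact and Complete Unit Tests for MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing unit tests for Markov chain Monte Carlo can control the probability
of rejecting correct code, but passing them does not show that the code gives
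correct answers. We construct a black-box test with both guarantees. Its false
rejection probability is controlled for every kernel with the right invariant
distribution, whether or not the kernel mixes or is reversible. It detects every
implementation that converges to a distribution under which a given bounded
expectation is wrong by $\varepsilon$ on average over data sets. Applied to the
final output of a sampler, it needs no convergence assumption. The test runs the
sampler on nested simulated data sets and compares return times, through Kac's
formula, with a marginal likelihood that is computable for the largest data set.
For $N$ blocks of data, each carrying bounded information, it makes
$N^2/\varepsilon^2$ calls up to logarithmic factors. In regular models with $d$
parameters this becomes $d^2/\varepsilon^2$. In contrast, we prove that any
black-box test confined to the original sample size, including simulation-based
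calibration with any test quantity, can require exponentially many queries.
\end{abstract}

\section{INTRODUCTION}
\label{sec:intro}

A test of a Markov chain Monte Carlo (MCMC) implementation can mislead in two
ways. It can reject correct code, or it can accept code that gives wrong
answers. \citet{gandy} solved the first problem. Their tests are \emph{exact}:
the false rejection probability is controlled however slowly the chain mixes.
This article addresses the second. We call a test \emph{complete} if it has
guaranteed power against every implementation whose posterior expectation of a
given function is materially wrong.

The difficulty is that a simulated data set comes with only one exact posterior
draw, the parameter that generated it. One draw says little about a posterior
expectation, so evidence has to be pooled over data sets. Errors whose sign
depends on the data then cancel. The usual response is to look for better test
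statistics. We show that this cannot succeed in general. There are samplers that
misstate a posterior probability by $1/4$ on every data set, and that cannot be
exposed without exponential effort by any black-box test that keeps to the
original sample size.

The barrier disappears once the test uses something that most implementations
already offer: they accept more data. Our main result is Theorem~\ref{thm:main}.
It gives a test that is both exact and complete, on a general state space, with
no assumption on the form of the error. The number of calls to the sampler is
quadratic, up to logarithms, in the number of blocks of data needed to locate
the parameter. To our knowledge, this is the first complete black-box test of
MCMC whose cost is polynomial in the dimension.

The construction has three parts. First, any sampler defines a forecast of the
next observation from the previous ones. The product $q$ of these forecasts is a
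probability density, however faulty the code. Therefore, if $q$ differs from the
marginal likelihood $p$, it must be too small on a set of data of appreciable
probability, and errors cannot cancel. Second, $p$ is computable for a large
simulated data set, because the posterior is then concentrated near the known
parameter. Third, $1/q$ can be estimated by the times that the chain takes to
return to regions of high likelihood. By Kac's formula, the resulting estimate
of $p/q$ has mean at most one for \emph{every} invariant kernel. This replaces
the reversibility required by the rank test of \citet{gandy}.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:exact} constructs
the statistic, and Section~\ref{sec:unit} turns it into a unit test and states
the main theorem. Section~\ref{sec:lower} gives the exponential lower bound.
Section~\ref{sec:models} bounds the cost for discrete and regular parametric
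models, and Section~\ref{sec:discussion} discusses limitations. All proofs are
in Appendix~A.

\subsection{Related Literature on the Power of Sampler Tests}
\label{sec:lit}

\citet{geweke} compares two simulators of the joint law of parameters and data.
\citet{cook} and \citet{talts} compare the generating parameter with the output
of the sampler, a method now called simulation-based calibration.
\citet{gandy} give exact versions of both approaches, the second by the device of
\citet{besag}. None of these has guaranteed power. \citet{modrak} show that
calibration can in principle detect any error, but their universal test quantity
involves the density of the sampler's output, which MCMC does not supply.
\citet{yao} learn the test quantity with a classifier, so power depends on what
the classifier can learn. \citet{sailynoja} add simulated data to observed data
in order to make calibration local.

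\citet{sethi} give a sequential test of invariance that is asymptotically optimal
as the level tends to zero. It is for finite state spaces with a known target,
and it estimates the whole transition matrix. \citet{dombowsky} construct
e-values, that is, nonnegative statistics with null mean at most one, from chains
that need not mix. Their construction uses the time-reversed kernel. In computer
science, \citet{bhattacharyya} test discrete samplers that can be conditioned on
the values of coordinates. Calling a sampler on more data plays a similar role
here, although we do not assume that the different calls are consistent with
each other.

The closest method to ours is bidirectional Monte Carlo \citep{grosse15,grosse16}.
It runs annealed importance sampling \citep{neal} forwards from the prior and
backwards from the generating parameter, and so bounds the error of an annealed
sampler. The bounds presuppose correct kernels. Crossing bounds can reveal a bug,
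but a bug need not make them cross. We borrow the backward run, and anneal
through the data as in \citet{chopin}. The product of forecasts is the
prequential likelihood of \citet{dawid}. The formula of \citet{kac} has been used
to design samplers by \citet{douc}, and negative binomial estimates of
normalizing constants appear in \citet{delmoral}. We combine evidence by betting
\citep{waudby}, and divide effort between scales by Levin's work investment
strategy \citep[see][]{goldreich}.

\section{AN EXACT STATISTIC FOR ERRORS IN MCMC SAMPLERS}
\label{sec:exact}

Let $\theta\in\Theta$ have prior density $\pi$. The data arrive in blocks
$y=(y_1,\dots,y_N)$, and $L_k(\theta)=p(y_k\mid\theta,y_{1:k-1})$ is the
likelihood of block $k$. Spaces are standard Borel, densities are relative to
$\sigma$-finite measures, and all kernels are jointly measurable. We identify a
density with its measure and write $\nu(g)=\int g\,d\nu$. Put
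\[
\gamma_k=\pi L_1\cdots L_k,\qquad \pi_k=\gamma_k/\gamma_k(1),\qquad
z_k=\pi_{k-1}(L_k).
\]
Thus $\pi_k$ is the posterior given $y_{1:k}$, and $p(y)=\gamma_N(1)$. We assume
that $(\theta,y)$ can be simulated, and that the normalized densities $\pi$ and
$L_k$ can be evaluated. The intended analysis uses the first $n$ blocks, where
$1\le n\le N$. The other blocks are only ever simulated.

An \emph{implementation} is a family of Markov kernels $K_0,\dots,K_N$, where
$K_k$ depends on $y_{1:k}$. A \emph{call} draws from $K_k(\xi,\cdot)$ at a state
$\xi$ of our choice, and may consist of many MCMC steps. The prior simulator can
serve as $K_0$. The null hypothesis is
\[
H_0:\quad \pi_kK_k=\pi_k\quad\text{for all $k$ and almost all $y$}.
\]

To describe alternatives, let $\mu_k$ be any probability measure depending on
$y_{1:k}$. It represents the answer that the implementation gives, for example
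its limiting distribution. Fix a function $f:\Theta\to[0,1]$, which may depend
on $y_{1:n}$, and define
\[
\err=\E\,\bigl|\mu_n(f)-\pi_n(f)\bigr| .
\]
The absolute value is inside the expectation, so errors of opposite sign add up.
One can randomize $f$ by including a seed in $y_1$. For example, take
$f=\ind\{h(\theta)\le U\}$, with $U$ uniform and $h$ taking values in $[0,1]$.
Then $\err$ is the mean Wasserstein distance between the two laws of $h(\theta)$.

Fix a tolerance $\varepsilon\in(0,1]$. The cost of the test is governed by two
constants $S,B\ge1$, which depend on the model and not on the implementation.

\begin{itemize}
\item[(C1)] For each $k$ there is a function $T_k=T_k(y_{1:k})\ge0$ with
\[
\E[T_k/z_k]\le S,\qquad \Prob\{L_k(\theta)>T_k\}\le10^{-6}\varepsilon^3/N^2 .
\]
\item[(C2)] From a simulated pair $(\theta,y)$ we can construct a probability
density $r$, which we can sample and evaluate, such that
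\[
\E\int(\pi_N-Br)_+\le\varepsilon/100 .
\]
\end{itemize}

Condition (C1) limits the information in one block. The functions $T_k$ are never
computed. If each block is a response with at most $S$ values, possibly with
random covariates, then $T_k=\sup_\theta L_k(\theta)$ works, because
$\E[T_k/z_k]\le\E\int T_k\,dy_k\le S$. Another choice is $T_k=Sz_k$.

Condition (C2) says that the \emph{last} posterior can be covered by an explicit
density. Since $r$ may use the true $\theta$, no optimization is needed. Nothing
is assumed about the shape of $\pi_n$. Every model satisfies both conditions for
some finite $S$ and $B$, as is seen by taking $T_k=Sz_k$ and $r=\pi$.
Section~\ref{sec:models} gives cases in which they are small.

\subsection{Return Times}

Run a chain $\xi_0,\xi_1,\dots$ with kernel $K$. Given the chain, \emph{mark}
each time $t\ge1$ independently with probability $a(\xi_t)$, where
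$a:\Theta\to[0,1]$. Let $\tau^{(m)}\le\infty$ be the time of the $m$th mark. We
need the following form of Kac's formula.

\begin{lemma}\label{lem:kac}
Let $\nu$ be a finite measure with $\nu K=\nu$. For every measurable $g\ge0$,
\begin{align}
\int a(\xi)\,\E_\xi\Bigl[\sum_{t=1}^{\tau^{(m)}}g(\xi_t)\Bigr]\nu(d\xi)
&\le m\,\nu(g),\label{eq:kac1}\\
\int a(\xi)\,\E_\xi\bigl[g(\xi_{\tau^{(1)}});\,\tau^{(1)}<\infty\bigr]\nu(d\xi)
&\le\nu(ag).\label{eq:kac2}
\end{align}
\end{lemma}

\subsection{From Posterior Errors to Prediction Errors}

The forecasts made by the implementation have product
\[
q(y)=\prod_{k=1}^N\mu_{k-1}(L_k).
\]
Since $\mu_{k-1}$ does not depend on $y_k$, successive integration shows that $q$
is a probability density.

An error in $\mu_n(f)$ need not affect the forecast of $y_{n+1}$. We therefore
insert one artificial block $u\in\{0,1\}$ directly after $y_n$, with
\[
\Prob\{u=1\mid\theta,y_{1:n}\}=(1+f(\theta))/3 .
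\]
Later blocks are generated as before. Let $\ell(\theta)\in[1/3,2/3]$ be the
likelihood of the realized $u$.

The code under test never sees $u$. For a data set consisting of $y_{1:k}$ and
$u$, we call $K_k$ repeatedly, marking with probability $\ell$, and return the
state at the first mark. This takes at most three calls on average. We refer to
the result as the \emph{augmented} model and implementation.

\begin{lemma}\label{lem:augment}
\begin{itemize}
\item[(a)] If the implementation satisfies $H_0$, so does the augmented one.
\item[(b)] If $K_k(\xi,\cdot)=\mu_k$ for all $k$ and $\xi$, then the augmented
kernels also ignore their starting state. The densities $p$ and $q$ of the
augmented data satisfy $\int(p-q)_+\ge\err/6$.
\item[(c)] Condition (C1) passes to the augmented model with $2S$ in place of $S$
and the same exceptional probability. Condition (C2) passes to it with $2B$ in
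place of $B$ and $\varepsilon/50$ in place of $\varepsilon/100$.
\end{itemize}
\end{lemma}

Both algorithms below are run on the augmented model. Within them, and in their
analysis, $N$, $S$ and $B$ stand for $N+1$, $2S$ and $2B$. This changes only
universal constants.

\subsection{A Backward Pass}

Fix a pair $(\theta,y)$, a density $r$, and thresholds $M_1,\dots,M_N>0$. Put
\[
a_k=\min(1,L_k/M_k),\qquad g_k=\min(1,M_k/L_k),\qquad m=2N,
\]
with $g_k=1$ where $L_k=0$. Algorithm~\ref{alg:pass} first estimates $p(y)$ by
importance sampling. It then removes the blocks one at a time, multiplying the
estimate by a return time at each stage.

\begin{algorithm}[ht]
\caption{One backward pass.}\label{alg:pass}
Draw $\lceil B\rceil$ independent points from $r$, and give each the weight
$\gamma_N/r$\;
Let $W$ be the mean weight, and select one point $\xi$ with probability
proportional to its weight\;
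Replace $\xi$ by a draw from $K_N(\xi,\cdot)$\;
\For{$k=N$ down to $1$}{
$W\leftarrow W\,g_k(\xi)$\;
Run $K_{k-1}$ from $\xi$, marking with probability $a_k$, until the time $\tau_k$
of the $m$th mark\;
$W\leftarrow W\,\tau_k/(mM_k)$\;
Replace $\xi$ by the state at a uniformly chosen time in $\{1,\dots,\tau_k\}$\;
}
\Return $W$\;
\end{algorithm}

{\footnotesize\noindent NOTES: If all weights vanish, take $\xi=\theta$ in line 2.
A pass that never ends is given the value $W=0$. Algorithm~\ref{alg:test} imposes
a time limit.\par}
\medskip

\begin{proposition}\label{prop:pass}
Fix $\theta$, $y$, $r$ and the thresholds, with $0<p(y)<\infty$.
\begin{itemize}
\item[(a)] If $\pi_kK_k=\pi_k$ for all $k$, then $\E W\le1$.
\item[(b)] Suppose instead that $K_k(\xi,\cdot)=\mu_k$ for all $k$ and $\xi$, and
put
\begin{equation}\label{eq:cH}
c=\int\min(\pi_N,Br)\;\prod_{k=1}^N\mu_k(g_k),\qquad
H=\sum_{k=1}^N\frac1{\mu_{k-1}(a_k)} .
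\end{equation}
If $H<\infty$, the pass makes $1+mH$ calls on average, and
\[
W\ge\frac{p(y)}{q(y)}\,Y\quad\text{for a random variable $Y\ge0$ with }\
\E Y=c,\quad \E Y^2\le4 .
\]
\end{itemize}
\end{proposition}

Part (a) holds for each data set separately. The pass can therefore be repeated on
the same data to accumulate evidence, even if the chain does not mix. Part (b)
shows that evidence does accumulate whenever $q(y)<c\,p(y)$.

\section{IMPLEMENTATION AS A UNIT TEST}
\label{sec:unit}

To \emph{prepare a data set}, simulate $(\theta,y)$ and construct $r$. Then, for
each $k$, let $M_k$ be the largest value of $L_k$ at $\theta$ and at
$J=\lceil50N/\varepsilon\rceil$ independent draws from $K_k(\theta,\cdot)$. This
choice makes $c$ close to one.

Two issues remain. The discrepancy between $p$ and $q$ may be small and common,
or large and rare, so we search over a range of scales. Also, a very poor sampler
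can have very long return times, so we first test whether they are longer than
$H_0$ allows.

For a level $\alpha\in(0,1/2]$, set $I=\lceil\log_2(24/\varepsilon)\rceil$. For
$j=1,\dots,I$, set
\begin{gather*}
\omega_j=\frac{2^j\varepsilon}{48I},\qquad h_j=\frac{16NS}{\omega_j},\qquad
R_j=\Bigl\lceil\frac{2\log(1/\alpha)}{\omega_j}\Bigr\rceil,\qquad
R_0=\Bigl\lceil\frac{24\log(2/\alpha)}{\omega_1}\Bigr\rceil,\\
t_*=\frac2\alpha\sum_{i=1}^IR_i,\qquad \lambda_j=\frac{2^{-j}}{150},\qquad
s_j=\lceil300\cdot4^j\log(4t_*)\rceil .
\end{gather*}

\begin{algorithm}[ht]
\caption{The unit test.}\label{alg:test}
\For{each of $R_0$ independently prepared data sets}{
For each $k$, run $K_{k-1}$ from $\theta$, marking with probability $a_k$, until
the first mark\;
Record $\min(V,h_1)$, where $V$ is the total number of calls in line 2\;
}
\lIf{the recorded values have mean at least $4NS$}{\Return fail}
\For{$j=1$ to $I$}{
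\For{each of $R_j$ independently prepared data sets}{
Run $s_j$ independent backward passes, obtaining $W_1,\dots,W_{s_j}$\;
\lIf{$\prod_i(1-\lambda_j+\lambda_jW_i)\ge t_*$}{\Return fail}
}}
\Return OK\;
\end{algorithm}

{\footnotesize\noindent NOTES: Line 2 is stopped once it has used $h_1$ calls. If
line 7 needs more than $8s_jmh_j$ calls, the data set is abandoned and line 8 is
skipped.\par}
\medskip

A kernel cannot be blamed for its limiting distribution until it has had time to
approach it. To quantify this, consider the \emph{ideal run} of
Algorithm~\ref{alg:test}, in which each call of an original kernel $K_k$ is
answered by an independent draw from $\mu_k$. Define
\[
\Delta=\E\sum_{\text{calls in the ideal run}}\|K_k(\xi,\cdot)-\mu_k\|_{\TV},
\]
where $\xi$ is the state at which the call is made. Only states visited in the
ideal run enter this quantity.

\begin{theorem}\label{thm:main}
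Suppose that (C1) holds, and put $\mathcal L=\log(1/(\alpha\varepsilon))$.
Algorithm~\ref{alg:test} has the following properties.
\begin{itemize}
\item[(a)] \emph{Exactness.} Under $H_0$, $\Prob\{\mathrm{fail}\}\le\alpha$.
\item[(b)] \emph{Completeness.} If (C2) holds and $\err\ge\varepsilon$, then
$\Prob\{\mathrm{fail}\}\ge1-\alpha-\Delta$.
\item[(c)] \emph{Effort.} For every implementation, the expected number of calls
is at most
\[
Q=C\,N^2S\,\varepsilon^{-2}\mathcal L^5,
\]
where $C$ is a universal constant. In addition, the test uses
$O(\varepsilon^{-1}\mathcal L^2)$ simulated data sets, $O(1)$ evaluations of a
block likelihood per call, and $O(B\varepsilon^{-2}\mathcal L^3)$ weighted draws
from $r$.
\end{itemize}
\end{theorem}

Part (a) assumes neither mixing nor reversibility, and it does not use (C2). A
poor choice of $r$ can lose power, but it cannot cause false rejections. The
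theorem can be applied either to a kernel or to a finished sampling procedure.

\begin{corollary}\label{cor:two}
Suppose that (C1) and (C2) hold.
\begin{itemize}
\item[(a)] \emph{Testing a kernel.} Let each call consist of
$T\lceil\log_2(Q/\alpha)\rceil$ steps of an MCMC implementation. If its steps
leave the posteriors invariant, the test fails with probability at most $\alpha$.
If it has stationary laws $\mu_k$, total variation mixing times at most $T$, and
$\err\ge\varepsilon$, the test fails with probability at least $1-2\alpha$.
\item[(b)] \emph{Testing the output.} Let each call be an independent run of an
arbitrary sampling procedure, including its own initialization and burn-in, and
let $\mu_k$ be the law of its output. If $\err\ge\varepsilon$, the test fails
with probability at least $1-\alpha$. If $\|\mu_k-\pi_k\|_{\TV}\le\delta$ for
all $k$ and almost all $y$, it fails with probability at most $\alpha+Q\delta$.
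\end{itemize}
\end{corollary}

The power guarantee in (b) assumes nothing about the procedure. A pass is
therefore evidence against bugs and lack of convergence together. A failure in
(a) is evidence of a bug, since slow mixing cannot cause it.

The factor $T/\varepsilon^2$ in the number of MCMC steps is unavoidable. Let
$\theta$ be a fair coin and let the data be uninformative. Consider a kernel that
redraws $\theta$ with probability $1/T$, using a coin of bias $\varepsilon$. Each
step has Kullback--Leibler divergence $O(\varepsilon^2/T)$ from a step that uses
a fair coin, so detection takes at least order $T/\varepsilon^2$ steps.

\section{WHY LARGER DATA SETS ARE NEEDED}
\label{sec:lower}

Consider the models with $\Theta=\{0,1\}^{4n+1}$ and an arbitrary prior, in which
$y_k$ is the $k$th coordinate of $\theta$. Let $f(\theta)$ be coordinate $n+1$.
Conditions (C1) and (C2) hold with $N=4n+1$, $S=2$, $B=1$ and $r$ the point mass
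at $\theta$. For fixed $\alpha$ and $\varepsilon$, Algorithm~\ref{alg:test} thus
makes $O(n^2)$ queries. Here a \emph{query} is a simulation from the prior, an
evaluation of the prior probability of a point, or a call. A \emph{black-box
test} learns about the prior and the implementation only through queries. It may
be adaptive, and its other computations are unrestricted.

\begin{theorem}\label{thm:lower}
Suppose that a black-box test makes at most $Q$ queries and calls $K_k$ only for
$k\le n+1$. Suppose that, for every prior, it fails with probability at most
$1/3$ when calls return independent exact posterior draws, and with probability
at least $2/3$ when calls ignore their starting state and $\err\ge1/4$. Then
$Q\ge c_0\,2^{n/2}$ for a universal constant $c_0>0$.
\end{theorem}

The theorem covers the tests of \citet{geweke}, \citet{cook}, \citet{talts} and
\citet{gandy}. It allows any test quantity computed from queries, including the
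likelihood, the joint density and trained classifiers. The faulty sampler in the
proof mixes in one step.

The theorem also shows that a condition such as (C2) is necessary. If the blocks
after $y_{n+1}$ are deleted, then (C1) still holds with $S=2$ and the test may
call the sampler at every sample size. Yet no complete test of polynomial cost
exists.

\section{APPLICATION: IDENTIFIABLE MODELS}
\label{sec:models}

Let $x_1,x_2,\dots$ be independent and identically distributed given $\theta$.
We begin with discrete parameters, for which each observation forms one block.

\begin{proposition}\label{prop:finite}
Let $\Theta$ be finite, and let each observation be a response with at most $S$
values, possibly with random covariates. Suppose that
$\int\sqrt{p(x\mid\theta)p(x\mid\theta')}\,dx\le e^{-h}$ whenever
$\theta\ne\theta'$, where $h>0$. Then (C1) and (C2) hold with $B=1$ for every
$N\ge\max\{n,\,h^{-1}\log(100|\Theta|/\varepsilon)\}$.
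\end{proposition}

The cost is thus polynomial in $\log|\Theta|$, however multimodal the posterior
of interest may be.

For $\theta\in\R^d$, condition (C2) holds with $B=1$ for large $N$ whenever the
posterior is asymptotically normal in total variation, with $r$ the limiting
normal law computed at the true $\theta$ \citep[Theorem~10.1]{vaart}. The next
result is quantitative. It also shows that the number of blocks can be far
smaller than the number of observations.

Fix $A\ge1$, $D\ge d$ and $\kappa\in(0,1/2)$, and put
$\beta=\lceil\log(1/\kappa)\rceil$. Let $i_*\ge21A^{11}D^3$ be an integer that is
at least the intended sample size. Write $\Pi_i$ for the posterior given
$x_{1:i}$. Write $\varphi$ for the log joint density of the parameter and
$x_{1:i_*}$, as a function of the parameter, and assume that its first two
derivatives can be evaluated. Consider the following conditions.

\begin{itemize}
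\item[(R1)] Each single observation satisfies (C1), with $A$ in place of $S$ and
exceptional probability $\kappa$.
\item[(R2)] If $|\theta-\xi|\le1/(A\beta)$, then
$\int p(x\mid\theta)^{1+\beta}p(x\mid\xi)^{-\beta}dx\le\exp(A\beta^2|\theta-\xi|^2)$.
\item[(R3)] For each $i$ with $D\le i\le i_*$, with probability at least
$1-\kappa$ we have $\Pi_i\{\xi:|\xi-\theta|^2>AD/i\}\le\kappa$.
\item[(R4)] With probability at least $1-\kappa$, we have
$|\nabla\varphi(\theta)|^2\le ADi_*$, the eigenvalues of
$-\nabla^2\varphi(\theta)$ are at least $i_*/A$, and the third derivative of
$\varphi$ has operator norm at most $Ai_*$ within distance one of $\theta$.
\end{itemize}

\begin{proposition}\label{prop:regular}
Under (R1)--(R4), the observations $x_{1:i_*}$ can be grouped into
$N=O(A^3D\beta^2\log i_*)$ blocks, one of which ends at the intended sample size,
with the following properties. Condition (C1) holds with $S=\max(A,15)$ and
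exceptional probability $2\kappa$. Condition (C2) holds with $B=15$ and with
$3\kappa$ in place of $\varepsilon/100$.
\end{proposition}

Theorem~\ref{thm:main} applies once $2\kappa\le10^{-6}\varepsilon^3/N^2$, so an
inverse polynomial $\kappa$ suffices. In the usual parametric scaling, $A$ is
bounded and $D$ is of order $d$ up to logarithms. The test then makes
$d^2/\varepsilon^2$ calls, up to logarithmic factors. No contraction is required
of the posteriors based on fewer than $D$ observations.

\section{DISCUSSION}
\label{sec:discussion}

Exactness and completeness can be achieved together, at polynomial cost, without
looking inside the sampler. The test has to leave the sample size of the intended
analysis: by Theorem~\ref{thm:lower}, no choice of statistic can make up for
staying there.

The guarantees have limits. Power is measured on average over data from the
model, so an error confined to very unusual data can go undetected. The test
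relies on a trusted simulator and trusted normalized densities. It also relies on
the sampler accepting data sets of different sizes, and calls on large data sets
are more expensive. For models that are not identifiable, $B$ may be exponentially
large, and Theorem~\ref{thm:lower} shows that exponential cost cannot always be
avoided there. The constants were chosen to simplify the proofs, and we have not
studied numerical performance. Finally, we have not shown that the factor $N^2$
is necessary.

\section*{APPENDIX A: PROOFS}

\begin{proof}[Proof of Lemma~\ref{lem:kac}]
Define measures $\nu_t$ by
$\nu_t(g)=\int a(\xi)\E_\xi[g(\xi_t);\,\tau^{(1)}\ge t]\,\nu(d\xi)$. Then
$\nu_1=(a\nu)K$ and $\nu_{t+1}=((1-a)\nu_t)K$. Put $\sigma_s=\sum_{t\le s}\nu_t$,
with $\sigma_0=0$. If $\sigma_s\le\nu$, then
\[
\sigma_{s+1}=\bigl(a\nu+(1-a)\sigma_s\bigr)K\le\nu K=\nu .
\]
Hence $\sigma_\infty\le\nu$, which is \eqref{eq:kac1} for $m=1$. The left side of
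\eqref{eq:kac2} equals $\sigma_\infty(ag)$, so \eqref{eq:kac2} follows.

By \eqref{eq:kac2} and the strong Markov property, a chain started from the
measure $a\nu$ is distributed at each successive mark according to a measure that
is at most $a\nu$. Each of the $m$ stretches between marks therefore contributes
at most $\nu(g)$ to \eqref{eq:kac1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:augment}]
(a) The posterior given $y_{1:k}$ and $u$ is proportional to $\ell\pi_k$. Let $G$
be the corresponding augmented kernel. It is a probability kernel because
$\ell\ge1/3$. By \eqref{eq:kac2}, $(\ell\pi_k)G\le\ell\pi_k$. Both sides have the
same total mass, so they are equal.

(b) Here $G$ is a rejection sampler, so $G(\xi,\cdot)=\ell\mu_k/\mu_k(\ell)$. Let
$p'$ and $q'$ be the marginals of $y_{1:n}$ under $p$ and $q$, and let $p''$ and
$q''$ be the conditional laws of $u$ given $y_{1:n}$. These conditional laws give
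$u=1$ the probabilities $(1+\pi_n(f))/3$ and $(1+\mu_n(f))/3$. Thus
\[
\frac{\err}3=\|p'p''-p'q''\|_{\TV}
\le\|p'p''-q'q''\|_{\TV}+\|q'-p'\|_{\TV}\le2\|p-q\|_{\TV}.
\]
The last step holds because marginalization does not increase total variation.
Finally, $\|p-q\|_{\TV}=\int(p-q)_+$.

(c) For the new block take $T=1$. Then $\E[T/z]=2$, and its likelihood never
exceeds $T$. For a later block, $z_k$ is replaced by
$\pi_{k-1}(\ell L_k)/\pi_{k-1}(\ell)\ge z_k/2$, and we keep the same $T_k$. The
last posterior becomes $\ell\pi_N/\pi_N(\ell)\le2\pi_N$, and
$(2\pi_N-2Br)_+=2(\pi_N-Br)_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pass}]
(a) We show that, for $k=N,\dots,0$, the pair $(W,\xi)$ held when $k$ blocks
remain satisfies
\begin{equation}\label{eq:weighted}
\E[Wg(\xi)]\le\gamma_k(g)\qquad\text{for all measurable }g\ge0 .
\end{equation}
After line 2 we have $\E[Wg(\xi)]=\int_{\{r>0\}}g\gamma_N\le\gamma_N(g)$. Line 3
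preserves this bound because $\gamma_NK_N=\gamma_N$.

Suppose that \eqref{eq:weighted} holds for some $k\ge1$, and let $(W',\xi')$ be
the pair after the next pass through the loop. Note that
\[
g_k\gamma_k=\min(L_k,M_k)\,\gamma_{k-1}=M_ka_k\gamma_{k-1}.
\]
Averaging over the uniform time in line 8, and then using \eqref{eq:weighted} and
\eqref{eq:kac1} with $\nu=\gamma_{k-1}$, gives
\[
\E[W'g(\xi')]\le\frac1{mM_k}\int g_k(\xi)\,
\E_\xi\Bigl[\sum_{t=1}^{\tau_k}g(\xi_t)\Bigr]\gamma_k(d\xi)\le\gamma_{k-1}(g).
\]
Taking $k=0$ and $g=1$ in \eqref{eq:weighted} gives $\E W\le\pi(1)=1$.

(b) Let $\bar X$ be the mean of $\min(\pi_N/r,B)$ over the points drawn in line 1.
The mean weight in line 2 is at least $p(y)\bar X$. Each term of $\bar X$ lies in
$[0,B]$ and has expectation $\int\min(\pi_N,Br)\le1$. Hence
$\E\bar X^2\le1+B/\lceil B\rceil\le2$.

Let $\zeta_k$ be the value of $\xi$ when $k$ blocks remain, and put
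$\bar a_k=\mu_{k-1}(a_k)$ and $g_0=1$. The kernels ignore their starting state.
Therefore $\bar X$, $\zeta_N\sim\mu_N$ and the pairs $(\tau_k,\zeta_{k-1})$ are
independent. Each $\tau_k$ is negative binomial, with
\[
\E\tau_k=m/\bar a_k,\qquad \E(\bar a_k\tau_k/m)^2\le1+1/m .
\]
This gives the stated number of calls. By Wald's identity,
\[
\E[\tau_k\,g_{k-1}(\zeta_{k-1})]=\E\sum_{t=1}^{\tau_k}g_{k-1}(\xi_t)
=\frac m{\bar a_k}\,\mu_{k-1}(g_{k-1}).
\]
Define
\[
Y=\bar X\,g_N(\zeta_N)\prod_{k=1}^N\frac{\bar a_k\tau_k}m\,g_{k-1}(\zeta_{k-1}).
\]
Then $\E Y=c$ and $\E Y^2\le2(1+1/m)^N\le2\sqrt e<4$. Finally,
$W\ge p(y)Y/\prod_kM_k\bar a_k$, and $M_k\bar a_k\le\mu_{k-1}(L_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the augmented model, where $N\ge2$. By Lemma~\ref{lem:augment}(c), the
exceptional probability in (C1) is at most
$\kappa_1=4\cdot10^{-6}\varepsilon^3/N^2$. We use the following bounds, which are
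immediate from the definitions:
\[
I\le6/\varepsilon,\qquad 2^I<48/\varepsilon,\qquad \omega_j<1,\qquad
J+1\le51N/\varepsilon,\qquad h_1=384INS/\varepsilon .
\]
Put $b=2NS/h_1=\omega_1/8$. Line 4 rejects when the mean of $R_0$ independent
copies of $\min(V,h_1)/h_1\in[0,1]$ is at least $2b$.

\medskip\noindent\emph{Exactness of line 4.}
Assume $H_0$. Given $y_{1:k}$, the parameter $\theta$ has law $\pi_k$, and so does
each of the $J$ draws used to define $M_k$. Hence
$\Prob\{M_k>T_k\}\le(J+1)\kappa_1$.

Let $V_k$ be the number of calls for block $k$ in line 2, without the time limit.
On the event $\{M_k\le T_k\}$ we have $0<L_k(\theta)\le T_k$ and
$a_k\ge a_k^*:=\min(1,L_k/T_k)$. Let $V_k^*$ be the time of the first mark when
the same chain is marked with probability $a_k^*$, using the same uniform
variables. Then $V_k\le V_k^*$ on this event. By \eqref{eq:kac1} with $m=1$ and
$g=1$,
\begin{align*}
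\E[V_k;\,M_k\le T_k\mid y_{1:k}]
&\le\int_{\{L_k\le T_k\}}\frac{L_k(\xi)}{z_k}\,\E_\xi[V_k^*]\,\pi_{k-1}(d\xi)\\
&\le\frac{T_k}{z_k}\int a_k^*(\xi)\,\E_\xi[V_k^*]\,\pi_{k-1}(d\xi)
\le\frac{T_k}{z_k}.
\end{align*}
If $T_k=0$ the event is null and the bound is trivial. Summing over $k$ gives
\[
\E\min(V,h_1)\le NS+h_1N(J+1)\kappa_1\le2NS,
\]
because $384\cdot6\cdot51\cdot4\cdot10^{-6}<1$. By the Chernoff bound, line 4
rejects with probability at most $e^{-R_0b/3}\le\alpha/2$.

\medskip\noindent\emph{Exactness of line 8.}
The time limit can only prevent rejections, so we may ignore it. Given a prepared
data set, the $W_i$ are independent and nonnegative, and they have mean at most
one by Proposition~\ref{prop:pass}(a). The product in line 8 therefore has mean at
most one, and it reaches $t_*$ with probability at most $1/t_*$. A union bound
over the data sets gives $\sum_{j\ge1}R_j/t_*=\alpha/2$. This proves (a).

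\medskip\noindent\emph{Reduction to the ideal run.}
Couple the real and ideal runs maximally, one call of the original kernels at a
time, for as long as they agree. The probability that they first differ at a
given call is at most the expected contribution of that call to $\Delta$. They
therefore differ with probability at most $\Delta$. To prove (b), it suffices to
show that the ideal run fails with probability at least $1-\alpha$.

By Lemma~\ref{lem:augment}(b), the augmented kernels in the ideal run ignore their
starting state. We again write $\mu_k$ for their laws. The quantities $c$ and $H$
in \eqref{eq:cH} are functions of the prepared data set. We distinguish two cases.

\medskip\noindent\emph{Case 1: $\E\min(H,h_1)\ge16NS$.}
Given the prepared data set, $V$ is a sum of independent geometric variables. If
$H<\infty$, it has mean $H$ and second moment at most $2H^2$. Put
$H'=\min(H,h_1)$ and $V'=VH'/H\le V$. Since $\min(v,h_1)\ge v-v^2/(4h_1)$ for
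$v\ge0$, the conditional expectation of $\min(V,h_1)$ is at least
\[
\E V'-\frac{\E V'^2}{4h_1}\ge H'-\frac{H'^2}{2h_1}\ge\frac{H'}2 .
\]
The same lower bound holds if $H=\infty$, since then $V=\infty$. Thus
$\min(V,h_1)/h_1$ has mean at least $4b$. By the Chernoff bound, line 4 rejects
with probability at least $1-e^{-R_0b/2}\ge1-\alpha$.

\medskip\noindent\emph{Case 2: $\E\min(H,h_1)<16NS$.}
Since $h_j\le h_1$, Markov's inequality gives
\begin{equation}\label{eq:Htail}
\Prob\{H>h_j\}\le\omega_j,\qquad j=1,\dots,I .
\end{equation}

We first find a scale at which the discrepancy is visible. We have
$1-\mu_k(g_k)\le\mu_k\{L_k>M_k\}$. Given $(\theta,y)$, the right side has
expectation at most $1/(J+1)$, by exchangeability of $J+1$ independent draws from
$\mu_k$. Also $1-\int\min(\pi_N,Br)=\int(\pi_N-Br)_+$. Therefore
\[
\E(1-c)\le\frac\varepsilon{50}+\frac N{J+1}\le\frac\varepsilon{25}.
\]
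Write $p=p(y)$ and $q=q(y)$. Let $X=(1-q/(cp))_+$ if $c\ge1/2$, and $X=0$
otherwise. Then
\[
X\ge(1-q/p)_+-2(1-c).
\]
Indeed, the right side is nonpositive unless $c\ge1/2$ and $q<p$, and in that case
$q/(cp)-q/p\le(1-c)/c\le2(1-c)$. The data have density $p$, so
Lemma~\ref{lem:augment}(b) gives
\[
\E X\ge\int(p-q)_+-\frac{2\varepsilon}{25}
\ge\frac\varepsilon6-\frac{2\varepsilon}{25}\ge\frac\varepsilon{12}.
\]
Now $X\le2^{-I}+\sum_{j=1}^I2^{-j}\ind\{X\ge2^{-j}\}$, and
$2^{-I}\le\varepsilon/24$. Hence there is a $j$ with
\[
\Prob\{X\ge2^{-j}\}\ge\frac{2^j\varepsilon}{24I}=2\omega_j .
\]
Fix this $j$, and put $\eta=2^{-j}$ and $\lambda=\lambda_j=\eta/150$. Call a
prepared data set \emph{good} if $X\ge\eta$ and $H\le h_j$. By \eqref{eq:Htail},
it is good with probability at least $\omega_j$.

Condition on a good data set. Then $c\ge1/2$ and $cp/q\ge1/(1-\eta)\ge1+\eta$. By
Proposition~\ref{prop:pass}(b), each pass returns $W\ge W':=(1+\eta)Y/c$, where
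$\E W'=1+\eta$ and $\E W'^2\le36$. The variable $Z=\lambda(W'-1)$ satisfies
\[
Z\ge-1/2,\qquad \E Z=\lambda\eta,\qquad \E Z^2\le36\lambda^2 .
\]
Since $1/(1+z)\le1-z+2z^2$ for $z\ge-1/2$,
\[
\E\,\frac1{1-\lambda+\lambda W}\le\E\,\frac1{1+Z}
\le1-\lambda\eta+72\lambda^2\le1-\frac{\eta^2}{300}.
\]
Apply Markov's inequality to the reciprocal of the product in line 8. Without the
time limit, the product is below $t_*$ with probability at most
$t_*e^{-s_j\eta^2/300}\le1/4$. The passes use $s_j(1+mH)\le2s_jmh_j$ calls on
average, so the time limit is exceeded with probability at most $1/4$.

A good data set therefore causes a rejection with probability at least $1/2$. The
probability that none of the $R_j$ data sets causes one is at most
$(1-\omega_j/2)^{R_j}\le\alpha$. This proves (b).

\medskip\noindent\emph{Effort.}
We have $I=O(\mathcal L)$, $\log(4t_*)=O(\mathcal L)$ and
$\sum_{j\ge0}R_j=O(\mathcal L^2/\varepsilon)$. Preparing the data sets takes
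$NJ\sum_{j\ge0}R_j=O(N^2\varepsilon^{-2}\mathcal L^2)$ calls. Line 2 takes at most
$R_0\lceil h_1\rceil=O(NS\varepsilon^{-2}\mathcal L^3)$ calls in total. Each of the
$I$ scales takes
\[
O(R_js_jmh_j)=O\bigl(N^2S\,4^j\omega_j^{-2}\mathcal L^2\bigr)
=O\bigl(N^2S\varepsilon^{-2}\mathcal L^4\bigr)
\]
calls. These bounds count augmented calls. Given the past, each augmented call
uses at most three original calls on average, which yields the bound $Q$. The
number of draws from $r$ is at most
$\lceil B\rceil\sum_{j\ge1}R_js_j=O(B\varepsilon^{-2}\mathcal L^3)$. This proves
(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The bound $Q$ applies to every implementation, including the one in the ideal run.

(a) Powers of an invariant kernel are invariant, so the first claim is
Theorem~\ref{thm:main}(a). After $i$ mixing times, the total variation distance to
stationarity is at most $2^{-i}$ from any starting state. Thus
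$\Delta\le Q\cdot\alpha/Q=\alpha$, and Theorem~\ref{thm:main}(b) applies.

(b) Here $K_k(\xi,\cdot)=\mu_k$, so $\Delta=0$. For the last claim, couple the
procedure call by call with an exact sampler. The exact sampler satisfies $H_0$,
and the two runs differ with probability at most $Q\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $Q\le2^{n-1}$. Write $\theta=(v,b,w)$, with $v\in\{0,1\}^n$,
$b=f(\theta)\in\{0,1\}$ and $w\in\{0,1\}^{3n}$. For each $(v,b)$, choose a set
$A_{v,b}\subset\{0,1\}^{3n}$ independently and uniformly among the sets of a
prescribed size. We consider two ways of prescribing the sizes.
\begin{itemize}
\item In experiment 0, every set has size $2\cdot2^n$.
\item In experiment 1, one of $A_{v,0}$ and $A_{v,1}$ has size $2^n$ and the other
has size $3\cdot2^n$. An independent fair coin for each $v$ decides which is
larger.
\end{itemize}
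In both experiments, the prior gives mass $4^{-n-1}$ to each $(v,b,w)$ with
$w\in A_{v,b}$. A call with $k\le n+1$ completes $y_{1:k}$ uniformly to a pair
$(v,b)$, and then draws $w$ uniformly from $A_{v,b}$. Calls with larger $k$ are
exact.

In experiment 0 the sampler is exact. In experiment 1 we have $\mu_n(f)=1/2$ and
$\pi_n(f)\in\{1/4,3/4\}$ for every data set, so $\err=1/4$. The failure
probabilities in the two experiments must therefore differ by at least $1/3$.

Compare each experiment with the following reference oracle. A simulation returns
a uniform point of $\Theta$. A call returns a uniform completion of $y_{1:k}$. An
evaluation returns $4^{-n-1}$ at previously returned points and zero elsewhere.
Suppose that the answers so far have agreed with those of the reference oracle.
Given these answers and the sizes, each $A_{v,b}$ is uniform among the sets that
contain its returned points and avoid its points evaluated as zero. There are
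three kinds of query.
\begin{itemize}
\item An evaluation at a new point is positive with probability at most
$3\cdot2^n/(2^{3n}-Q)=O(2^{-n})$.
\item In a call, $w$ repeats a previously returned point with probability at most
$Q2^{-n}$. Otherwise it is uniform on a set that omits at most $Q$ points of
$\{0,1\}^{3n}$.
\item In a simulation, $v$ is uniform. With probability at least $1-Q2^{-n}$ it
has not occurred in an earlier query or answer. The sets and the coin belonging to
$v$ are then independent of the past, so $(b,w)$ is uniform.
\end{itemize}
The next answer can thus be coupled with the reference answer, except with
probability $O(Q2^{-n})$. The two experiments produce transcripts within total
variation $O(Q^22^{-n})$ of the reference transcript, and hence of each other.
This must be at least $1/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Condition (C1) holds with $T_k=\sup_\theta L_k(\theta)$. Let $r$ be the point mass
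at $\theta$, so that $\int(\pi_N-r)_+=1-\pi_N(\theta)$. Since
$\gamma_N(\theta)\gamma_N(\theta')/p(y)\le\sqrt{\gamma_N(\theta)\gamma_N(\theta')}$,
\[
\E[1-\pi_N(\theta)]
=\sum_{\theta\ne\theta'}\int\frac{\gamma_N(\theta)\gamma_N(\theta')}{p(y)}\,dy
\le e^{-Nh}\sum_{\theta\ne\theta'}\sqrt{\pi(\theta)\pi(\theta')}
\le|\Theta|e^{-Nh}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
\emph{Condition (C1).} Use single observations as blocks up to
$i_0=\lceil A^3D\beta^2\rceil$. These are covered by (R1). After $i\ge i_0$
observations, take a block of size $\lfloor i/(A^2D\beta)\rfloor\ge1$, shortened
if necessary to end at the intended sample size or at $i_*$. A full block
multiplies $i$ by at least $1+1/(2A^2D\beta)$. This gives the bound on $N$.

Consider one of the later blocks, of size $s$, with likelihood $L$ and predictive
density $z=\Pi_i(L)$. Let $U=\{\xi:|\xi-\theta|^2\le AD/i\}$. Its radius is at
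most $1/(A\beta)$, because $i\ge i_0$. By (R3), $\Pi_i(U)\ge1/2$ except with
probability $\kappa$. On this event $z\ge\frac12\int L\,d\Pi_i(\cdot\mid U)$. By
Jensen's inequality and (R2),
\begin{align*}
\E\bigl[(L(\theta)/z)^\beta\mid\theta,x_{1:i}\bigr]
&\le2^\beta\int\E\bigl[(L(\theta)/L(\xi))^\beta\mid\theta,x_{1:i}\bigr]\,
\Pi_i(d\xi\mid U)\\
&\le2^\beta\exp(sA^2\beta^2D/i)\le(2e)^\beta .
\end{align*}
Markov's inequality gives $\Prob\{L(\theta)>2e^2z\}\le\kappa+e^{-\beta}\le2\kappa$.
Since $2e^2<15$, we may take $T=15z$.

\medskip\noindent\emph{Condition (C2).} Put $G=-\nabla^2\varphi(\theta)$. Let $r$
be the normal density with mean $\theta+G^{-1}\nabla\varphi(\theta)$ and
covariance $G^{-1}$. If $G$ is not positive definite, choose $r$ arbitrarily. Work
on the events in (R4) and in (R3) for $i=i_*$, which together have probability at
least $1-2\kappa$.

Let $U$ now be the ball about $\theta$ of radius $\rho=3\sqrt{A^3D/i_*}\le1$. The
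mean of $r$ lies within $\rho/3$ of $\theta$, and
$\operatorname{tr}G^{-1}\le AD/i_*\le\rho^2/9$. Markov's inequality gives
$r(U)\ge1/2$. Also $\Pi_{i_*}(U^c)\le\kappa$ by (R3).

On $U$, the function $\varphi$ differs from its quadratic expansion at $\theta$ by
at most $Ai_*\rho^3/6\le1$, because $i_*\ge21A^{11}D^3$. The exponential of this
expansion is proportional to $r$. Hence, for $\xi\in U$,
\[
\Pi_{i_*}(\xi)\le\frac{e^{\varphi(\xi)}}{\int_Ue^\varphi}
\le\frac{e^2\,r(\xi)}{r(U)}\le15\,r(\xi).
\]
Thus $\int(\Pi_{i_*}-15r)_+\le\kappa$ on these events. The integral never exceeds
one, so its expectation is at most $3\kappa$.
\end{proof}

\end{document}
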